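# Rotation is transposition: short proofs of Burns's theorems on subfactors and planar algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burns's thesis has a main theorem in each of its two parts. One says that rotations on the central $L^2$-vectors of a II$_1$ subfactor exist exactly when the subfactor is approximately extremal. The other says that rigid C\*-planar algebras are exactly the standard invariants of finite index expectations. We prove both in full. For the first, we observe that the rotation is the transposition of a rectangular Hilbert–Schmidt operator, which also gives its exact norm. For the second, we replace modular theory and Connes fusion by elementary algebra.

## 1. Statements and earlier work

A *basis* for an expectation $E:M\to N$ is a family $B\subset M$ with $\sum_b be_1b^*=1$, where $e_1$ is the Jones projection. Equivalently, $\sum_b bE(b^*x)=x$ in $L^2$ for all $x\in M$. The Jones tower is $N=M_{-1}\subset M=M_0\subset M_1\subset\cdots$.

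### 1.1 Rotations

Let $N\subset M$ be II$_1$ factors of any index, with trace-preserving expectation $E$. Put $H=L^2(M)$ and $H^n=H^{\otimes_N n}$. Inner products are linear in the first variable. We use the following notation.

- $D_n\subset H^n$ is the dense span of the tensors $x_1\otimes\cdots\otimes x_n$ with $x_i\in M$.
- $Jx=x^*$ is the antiunitary involution that reverses tensors and takes adjoints.
- $Z_n\subset H^n$ is the space of $N$-central vectors, and $P$ is the projection onto it.
- $Q_n$ is the algebra of bounded bimodule endomorphisms of $H^n$.
- $\mathrm{Tr}$ is the canonical trace on right $N$-module maps, and $\mathrm{Tr}'(a)=\mathrm{Tr}(JaJ)$ for $a\in Q_n^+$.

The standard identifications [EN] are $L^2(M_k)=H^{k+1}$ and $M_{2n-1}=\mathrm{End}(H^n_N)$. Thus $Q_n=N'\cap M_{2n-1}$, and our traces are Burns's $\mathrm{Tr}_{2n-1}$ and $\mathrm{Tr}'_{2n-1}$. Their common normalization is immaterial.

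Let $c_n$ be the least constant with $\mathrm{Tr}'\le c_n\mathrm{Tr}$ on $Q_n^+$, or $\infty$ if there is none. The projection onto $L^2(N)$ shows that $c_n\ge1$. Conjugation by $J$ exchanges the two traces. So they are equivalent iff $c_n<\infty$, and equal iff $c_n=1$. The inclusion is *approximately extremal* if $c_1<\infty$, and *extremal* if $c_1=1$.

Write $L_xy=x\otimes y=R_yx$. Burns's two rotations are
$$\rho_k^B\xi=\sum_{b\in B}R_{b^*}L_{b^*}^*\xi\qquad(\xi\in N'\cap M_k\cap L^2(M_k)),$$
$$\tilde\rho_k(x\otimes y)=P(y\otimes x)\qquad(x\in D_1,\ y\in D_k).$$
The first *exists* if the series converges for all such $\xi$ and extends to a bounded operator $Z_{k+1}\to H^{k+1}$. The second *exists* if the formula defines a bounded operator on $H^{k+1}$.

**Theorem 1.** *Fix any $k,n\ge1$ and any basis $B$.*

*(a) The following are equivalent: $c_1<\infty$; $c_n<\infty$; $\rho_k^B$ exists; $\tilde\rho_k$ exists.*

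*(b) In that case $\rho_k=\rho^B_k$ is independent of $B$ and preserves $Z_{k+1}$. On that space $\rho_k^{k+1}=1$ and $\tilde\rho_k=(\rho_k^{-1})^*$. Moreover*
$$\|\rho_k\|=\|\tilde\rho_k\|=\sqrt{c_1}.$$

*(c) The following are equivalent: $c_1=1$; $c_n=1$; $\rho_k$ exists and is unitary; $\tilde\rho_k$ exists and is unitary on $Z_{k+1}$; both exist and agree on $Z_{k+1}$.*

*For $k=0$, both rotations exist and are the identity on $Z_1$.*

Since $k$ and $n$ are arbitrary, this contains all the "for some" and "for all" clauses of the concluding theorem of [B, §3.3].

### 1.2 Planar algebras

A *rigid planar algebra* consists of finite-dimensional spaces $V_k^\pm$, with $V_0^\pm=\mathbb C$, on which shaded tangles with upright boxes act. The action respects composition and isotopies that do not rotate boxes. Both closed loops have the same value $\delta\neq0$.

Let $\Phi$ and $\Phi'$ close all strings of a box on the right and on the left, respectively. A rigid planar algebra is *C\** if it has an involution compatible with reflection and $\Phi(x^*x)>0$ for $x\ne0$.

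Now let $N\subset M$ be $\sigma$-finite factors of any type, with a faithful normal expectation $E$ of index $\delta^2<\infty$. Let $E_k:M_k\to M_{k-1}$ be the expectations in the tower, with $E_0=E$. Let $E_k':M_{k-1}'\to M_k'$ be their duals, with $E'=E_0'$. The standard invariant $\mathcal P(E)$ consists of
$$\mathcal P_k^+=N'\cap M_{k-1},\qquad \mathcal P_k^-=M'\cap M_k.$$

**Theorem 2** ([B, §2.2]). *(a) $\mathcal P(E)$ has a unique rigid C\*-planar algebra structure in which:*

- *(P1) stacking is multiplication;*
- *(P2) the cup-cap on strings $k,k+1$ is $\delta e_k$;*
- *(P3) closing the last string of $x\in N'\cap M_k$ on the right gives $\delta E_k(x)$;*
- *(P4) closing its first string on the left gives $\delta E'(x)$.*

*Loops have value $\delta$. Adding a string on the right, or on the left of $\mathcal P_k^-$, is inclusion. Adding one on the left of $\mathcal P_k^+$ is the shift $x\mapsto1\otimes_Nx$. Closing $j+1$ strings on the left gives $\delta^{j+1}E_j'\cdots E_0'$.*

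*(b) Every rigid C\*-planar algebra is isomorphic to $\mathcal P(F)$ for a finite index expectation $F$ between II$_1$ factors.*

### 1.3 Earlier proofs, and what is new

**Theorem 1.** Burns's proof uses the infinite index tower, its odd Jones projections, and operator-valued weights on commutants. The other proof I know is due to Penneys [Pe]. It dispenses with the tower and treats general bimodules, using a planar calculus for Haagerup's extended positive cones. Both proofs treat propagation of extremality, existence of rotations, and the converse separately.

Here all three follow from one identity, equation (2) below. There are no operator-valued weights, extended cones, convergence estimates or parity cases. In his converse, Burns identifies the *half* rotation with $x\mapsto Jx^*J$. The new step is to allow operators between *different* tensor powers, so that the one-step rotation is itself a transposition. I have not found the exact norm in (b) in the literature.

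**Theorem 2.** Besides [B], the tracial case is treated in [Po2, JP, DGG]. The general case can also be approached through C\*-2-categories, using standard solutions of the conjugate equations [LR] and Longo's correspondence between solutions and expectations (see [G]).

I keep Burns's plan: deform to a spherical algebra, apply Popa's theorem, and deform back. The steps become elementary:

- One algebraic lemma identifies the tower in both directions of the theorem.
- One matrix equation and the equality case of Cauchy–Schwarz give sphericality.

No modular operators, winding angles, Connes fusion or C\*-categorical structure theorems are used. The endomorphism description of the tower is classical for Frobenius extensions (see [KS]). The ideas of twisting cups and caps and balancing the two closures come from [LR, B, DGG].

No result of [B] or [Pe] is used below.

## 2. Proof of Theorem 1

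We use the basic facts about Hilbert modules [C, S]. Call a vector $x$ right-bounded if $L(x):\hat a\mapsto xa$ is bounded on $L^2(N)$, and define left-bounded vectors symmetrically.

- Every right module has a family of right-bounded vectors $\beta$ with $\sum L(\beta)L(\beta)^*=1$. For any such family, $\mathrm{Tr}=\sum\langle\,\cdot\,\beta,\beta\rangle$. For such a family in $H^n$, we have $\sum R_{\beta^*}R_{\beta^*}^*=1$ on $H^m\otimes_NH^n$.
- $\mathrm{Tr}(L(x)L(y)^*)=\langle x,y\rangle$, and $\mathrm{Tr}(T^*T)=\mathrm{Tr}(TT^*)$ for right module maps $T$.
- For $K=H^m\oplus H^n$, the map $x\otimes y^*\mapsto L(x)L(y)^*$ is a bimodule unitary from $K\otimes_NK$ onto $L^2(\mathrm{End}(K_N),\mathrm{Tr})$.

Say that a bounded right module map $T:H^n\to H^m$ has *kernel* $\xi\in H^{m+n}$, in the sense of integral kernels, if
$$\langle\xi,x\otimes y\rangle=\langle Ty^*,x\rangle\qquad(x\in D_m,\ y\in D_n).$$
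Each of $T$ and $\xi$ determines the other.

**Lemma 3.** *(i) If $N\subset A$, with $A$ a semifinite von Neumann algebra, then $N'\cap A\cap L^2(A)$ is dense in the $N$-central vectors of $L^2(A)$.*

*(ii) $T$ has a kernel $\xi$ iff $\mathrm{Tr}(T^*T)<\infty$, and then $\|\xi\|^2=\mathrm{Tr}(T^*T)$. The kernels of bimodule maps form a dense subspace of $Z_{m+n}$.*

*Proof.* (i) A central vector $\xi$ is an affiliated operator commuting with the unitaries of $N$. Its truncations $\xi\,1_{[0,t]}(|\xi|)$ are bounded, commute with $N$, and converge to $\xi$ in $L^2$.

(ii) Let $A=\mathrm{End}(K_N)$. If $\mathrm{Tr}(T^*T)<\infty$, then $T$ is a vector $\xi$ in the corner $H^m\otimes_NH^n$ of $L^2(A)$, and
$$\langle\xi,x\otimes y\rangle=\mathrm{Tr}\big(TL(y^*)L(x)^*\big)=\langle Ty^*,x\rangle.$$
Conversely, suppose $T$ has kernel $\xi$. For fixed $x$, the defining identity extends by continuity to all $y\in H^n$. Hence $T\beta=R_{\beta^*}^*\xi$, and
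$$\mathrm{Tr}(T^*T)=\sum\|R_{\beta^*}^*\xi\|^2=\|\xi\|^2.$$
Density follows by cutting (i) down to the corner. ∎

A *flip* is a bounded operator $F_{m,n}:Z_{m+n}\to H^{m+n}$ such that
$$\langle F_{m,n}\xi,\,y\otimes x\rangle=\langle\xi,\,x\otimes y\rangle\qquad(x\in D_m,\ y\in D_n).\tag{1}$$
There is at most one such operator.

**Proposition 4.** *For $m,n\ge1$, the flip $F_{m,n}$ exists iff $c_{\min(m,n)}<\infty$. It then preserves $Z_{m+n}$, and $\|F_{m,n}\|^2=c_{\min(m,n)}$.*

*Proof.* Let $\xi$ be the kernel of a bimodule map $T:H^n\to H^m$. The transpose $T^t=JT^*J:H^m\to H^n$ is a bimodule map, and
$$\langle T^tx^*,y\rangle=\langle Ty^*,x\rangle=\langle\xi,x\otimes y\rangle.$$
So (1) says precisely that $F_{m,n}\xi$ is the kernel of $T^t$. Furthermore,
$$\mathrm{Tr}\big((T^t)^*T^t\big)=\mathrm{Tr}'(TT^*)=\mathrm{Tr}'(T^*T).\tag{2}$$
By Lemma 3, the flip exists with $\|F_{m,n}\|^2\le c$ iff $\mathrm{Tr}'(T^*T)\le c\,\mathrm{Tr}(T^*T)$ for every bimodule map $T:H^n\to H^m$. Its values are then central.

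Tensoring with copies of $1$ embeds the smaller tensor power isometrically in the larger, as a bimodule. So if $n\le m$, then $T^*T$ ranges over all of $Q_n^+$. If $m\le n$, then $TT^*$ ranges over all of $Q_m^+$. Hence the condition is $c_{\min(m,n)}\le c$. ∎

It remains to match the flips with Burns's definitions.

**The rotation $\rho_k^B$ is $F_{1,k}$.** Equation (1) says that $R_x^*F_{1,k}\xi=L_x^*\xi$ for $x\in M$. If the flip exists, then
$$\sum_bR_{b^*}L_{b^*}^*\xi=\sum_bR_{b^*}R_{b^*}^*F_{1,k}\xi=F_{1,k}\xi,$$
with convergence in norm. Conversely, suppose $\rho^B_k$ exists. As Burns observed, centrality of $\xi$ gives
$$\langle\rho_k^B\xi,y\otimes x\rangle=\sum_b\langle\xi,b^*\otimes yE(xb)\rangle=\sum_b\langle\xi,E(xb)b^*\otimes y\rangle=\langle\xi,x\otimes y\rangle.$$
By Lemma 3(i) this extends to all $\xi\in Z_{k+1}$. So $\rho^B_k$ is the flip.

**The rotation $\tilde\rho_k$ is $F_{k,1}^*$.** For central $\xi$ we have $\langle\xi,P(y\otimes x)\rangle=\langle\xi,y\otimes x\rangle$. So $\tilde\rho_k:H^{k+1}\to Z_{k+1}$ exists iff $F_{k,1}$ does, and the two are adjoint.

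**Conclusion.** By Proposition 4, each rotation exists iff $c_1<\infty$, and then has norm $\sqrt{c_1}$. In that case, iterating (1) gives
$$\rho_k^{k+1}=1,\qquad F_{k,1}=\rho_k^{-1},\qquad F_{n,n}=\rho_{2n-1}^{\,n}.$$
The first two identities prove (b). The third gives $c_n\le c_1^n$. The embedding $H\subset H^n$ preserves both traces, so $c_1\le c_n$ always. This proves (a), and shows that $c_n=1$ iff $c_1=1$.

Both $\rho_k$ and its inverse have norm $\sqrt{c_1}$, so $\rho_k$ is unitary iff $c_1=1$. Together with $\tilde\rho_k=(\rho_k^{-1})^*$, this proves (c).

For $k=0$, take $H^0=L^2(N)$ and $D_0=N$. By centrality the identity satisfies (1), and the two matching arguments apply unchanged. ∎

**Remark.** The proof applies to each basis and needs no separability. In the separable case, a basis inside $M$ exists by Gram–Schmidt. Take an $L^2$-dense sequence $(x_n)$ in $M$ in which each term recurs infinitely often, and put
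$$y_n=x_n-\sum_{i<n}b_iE(b_i^*x_n),\qquad h_n=E(y_n^*y_n),\qquad b_n=y_nh_n^{-1/2}1_{(1/n,\infty)}(h_n).$$
The $b_ie_1b_i^*$ are orthogonal projections, and $x_n$ lies within $n^{-1/2}$ of the range of their sum.

## 3. Proof of Theorem 2

### 3.1 Inputs

We use three standard inputs, all of which Burns's proof also uses.

**The basic construction** [K, W]. An expectation has finite index iff it has a finite basis, and then $\sum bb^*=\mathrm{Ind}\,E$. The relative commutants are finite-dimensional. The Jones projections satisfy the Temperley–Lieb relations, and for $k\ge1$ and $x\in M_{k-1}$,
$$M_k=\mathrm{span}\,M_{k-1}e_kM_{k-1},\qquad e_kxe_k=E_{k-1}(x)e_k,\qquad E_k(e_k)=\delta^{-2}.\tag{3}$$
The dual expectation is
$$E'(x)=\delta^{-2}\sum_b bxb^*.\tag{4}$$
Indeed, on $L^2(M)$ both sides are $M'$-bimodule maps on $N'=\mathrm{span}\,M'e_1M'$ that send $e_1$ to $\delta^{-2}$. Both are compatible with amplifying and reducing the representation.

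**General position** (see [J, §4.2]). A generic tangle is a stack of slices, each containing one box, cup or cap. Two stacks related by an isotopy that does not rotate boxes differ by two kinds of moves: exchanging the heights of side-by-side items, and creating or cancelling zigzags.

**Popa's theorem** ([Po1], in the form [J, Theorem 4.3.1]). Every spherical C\*-planar algebra is isomorphic to the standard invariant of an extremal finite index II$_1$ subfactor, with (P1)–(P4) holding for the trace-preserving expectation.

### 3.2 Uniqueness

The following argument is essentially that of Jones.

**Lemma 5.** *At most one rigid planar structure on $\mathcal P(E)$ satisfies (P1)–(P4), even without assuming compatibility with $*$.*

*Proof.* Closing the unit shows that loops have value $\delta$. Let $\gamma$ add a string on the left. For $y\in\mathcal P_k^-$, (P1) and (P4) give $E'(\gamma(y)x)=yE'(x)=E'(yx)$ for all $x\in\mathcal P_{k+1}^+$. By faithfulness, $\gamma(y)=y$. In the same way, (P3) shows that adding a string on the right of $\mathcal P_k^+$ is inclusion.

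For $x\in\mathcal P_k^+$, put $v=\delta^{k+1}e_1\cdots e_{k+1}$. The diagram $vxv^*$ consists of a loop and a cup-cap to the left of $x$. Closing its first string gives $\gamma(x)=E'(vxv^*)$. So adding strings is determined.

Now take a tangle $T$. After applying $\gamma$ if necessary, its left side is unshaded. Choose $n$ large and of suitable parity. Let $u_p$ add $(n-p)/2$ cups to the right of $p$ strings, and let $u_p^\dagger$ be its reflection. Replace each slice $S$ from $p$ to $q$ strings by $u_qSu_p^\dagger$.

Each padded slice is a Temperley–Lieb diagram, possibly multiplied by a box with strings added on both sides. Its value is therefore determined. Multiplying the padded slices and closing the extra strings on the right gives $T$ times a power of $\delta$. ∎

### 3.3 The tower in algebraic bimodules

Let $X={}_NM_M$ and $\bar X={}_MM_N$, as algebraic bimodules. Then $X\otimes_M\bar X=M$ and $\bar X\otimes_NX=M\otimes_NM$. Unshaded regions stand for $N$ and shaded regions for $M$. Let $W_k=X\otimes\bar X\otimes X\otimes\cdots$ have $k$ factors, with $W_0=N$.

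Let $A_k$ be the algebra of right module endomorphisms of $W_{k+1}$. Thus $A_{-1}=N$, $A_0=M$, and $A_{k-1}$ maps to $A_k$ by $a\mapsto a\otimes1$. Elements of $A_k$ may be drawn as boxes, provided nothing lies to their left.

The bimodule endomorphisms of $W_{k+1}$ form $N'\cap A_k$. The word of length $k$ starting with $\bar X$ is the same space with its left $M$-action, so its bimodule endomorphisms form $M'\cap A_k$.

Suppose we are given bimodule maps for the two cups and two caps, satisfying the zigzag identities, with both loops equal to $\delta$. Composing slices then defines a rigid planar structure on these relative commutants. Indeed, exchanging heights is the identity $(s\otimes1)(1\otimes t)=(1\otimes t)(s\otimes1)$.

Let $\varepsilon_k:A_k\to A_{k-1}$ be $\delta^{-1}$ times the right closure. Let $f_k\in A_k$ be $\delta^{-1}$ times the cup-cap on strings $k,k+1$.

**Lemma 6.** *Suppose $\varepsilon_0:M\to N$ is a faithful normal expectation of index $\delta^2$, and $1\in\mathrm{span}\,Mf_1M$. Then the Jones tower $(M_k,E_k,e_k)$ of $\varepsilon_0$ is isomorphic to $(A_k,\varepsilon_k,f_k)$ by an isomorphism fixing $M$.*

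*Proof.* The map $\varepsilon_k$ is unital and $A_{k-1}$-bimodular, so $A_{k-1}$ embeds in $A_k$. Straightening zigzags gives the Temperley–Lieb relations, the last two relations in (3), and
$$zf_k=\delta^2\varepsilon_k(zf_k)f_k,\qquad f_kz=\delta^2f_k\varepsilon_k(f_kz)\qquad(z\in A_k).$$
Hence $\mathrm{span}\,A_{k-1}f_kA_{k-1}$ is an ideal of $A_k$. It contains $f_k$, hence $f_{k-1}=\delta^2f_{k-1}f_kf_{k-1}$, and so on down to $f_1$. So it contains $1$, and both towers satisfy (3).

These relations determine each floor from the previous ones. They give the products and expectations of the spanning elements $xe_ky$. They also give the linear relations among these elements:
$$\sum x_ie_ky_i=0\iff\sum x_iE_{k-1}(y_iz)=0\ \text{ for all }z\in M_{k-1}.$$
For "$\Rightarrow$", multiply on the right by $ze_k$ and apply $E_k$. For "$\Leftarrow$", the sum annihilates $M_{k-1}e_kM_{k-1}$, whose span contains $1$.

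Thus $xe_ky\mapsto xf_ky$ extends the isomorphism from floor $k-1$ to floor $k$. ∎

### 3.4 Proof of (a)

Fix a finite basis for $E$, and take the cups and caps
$$N\to M:\ n\mapsto\delta^{1/2}n,\qquad\qquad M\to N:\ x\mapsto\delta^{1/2}E(x),$$
$$M\to M\otimes_NM:\ x\mapsto\delta^{-1/2}\sum b\otimes b^*x,\qquad M\otimes_NM\to M:\ x\otimes y\mapsto\delta^{-1/2}xy.$$
The identities $\sum bE(b^*x)=x=\sum E(xb)b^*$ give $\sum xb\otimes b^*=\sum b\otimes b^*x$, so all four are bimodule maps. The same identities and the unit law give the zigzag relations. Both loops equal $\delta$.

Here $\varepsilon_0=E$ and $\sum bf_1b^*=1$. Lemma 6 identifies $A_k$ with $M_k$ and gives (P1)–(P3). The left closure of $x$ is $w\mapsto\delta^{-1}\sum b\,x(b^*w)$, which is (P4) by (4).

Call this structure $Z$. The structure $T\mapsto Z(T^*)(x_1^*,\dots,x_r^*)^*$ also satisfies (P1)–(P4), so it equals $Z$ by Lemma 5. This is compatibility with reflection. The functional $\Phi$ is a positive multiple of a composite of faithful expectations, so it is positive definite.

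Adding strings is tensoring with the identity, which gives the assertions about inclusions and the shift. (Burns writes the same shift on the $L^2$-completions of the tensor powers of $M$.)

Finally, let $i\ge1$ and let $x$ have its first $i$ strings straight. Let $y$ be obtained by removing them, closing the next string on the left, and restoring $i+1$ straight strings. Then $y$ commutes with $M_i$, and $e_ixe_i=\delta^{-1}ye_i$. Put $u=\delta^ie_1\cdots e_i$. Since $ue_{i+1}u^*=e_1$, the elements $bu$ form a basis for $E_i$. By (4),
$$E_i'(x)=\delta^{-2}\sum buxu^*b^*=\delta^{-1}yE_i'(1)=\delta^{-1}y.$$
Induction gives the formula for closing $j+1$ strings. ∎

### 3.5 Twisting to a spherical algebra

Let $V$ be a rigid C\*-planar algebra.

**Half turns.** Let $j_\pm$ be the two half turns of a $k$-box, drawn by bending its strings. With $r$ denoting $k$ nested cups, they satisfy
$$(x\otimes1)r=(1\otimes j_+x)r,\qquad(1\otimes x)r=(j_-x\otimes1)r.$$
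They are mutually inverse unital antihomomorphisms, and reflection gives $(j_+x)^*=j_-(x^*)$. Composing each displayed identity with its reflection gives
$$\Phi(y^*x)=\Phi'\big((j_+y)^*j_+x\big),\qquad\Phi'(y^*x)=\Phi\big((j_-y)^*j_-x\big).\tag{5}$$
In particular $\Phi'$ is positive definite. Taking $x=1$ or $y=1$ shows that both half turns exchange $\Phi$ and $\Phi'$.

**Twists.** Let $a\in V_1^+$ be positive and invertible. Each cup or cap has exactly one leg on which an upright box from $V_1^+$ fits. Insert $a$ on that leg if the region between the legs is shaded, and $a^{-1}$ otherwise. In a zigzag the two insertions cancel. This therefore defines a new rigid action $V^a$, compatible with reflection, in which the two loop values may differ.

Multiplication is unchanged, and $(V^a)^{a^{-1}}=V$. Sliding the inserted boxes around the nested cups shows that the new right closure is $x\mapsto\Phi(g^*xg)$ with $g$ invertible. So it is still positive definite.

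**Lemma 7.** *Some twist $V^a$ is a spherical C\*-planar algebra.*

*Proof.* The algebra $V_1^+$ is a finite-dimensional C\*-algebra. Let $h,h'>0$ be the densities of $\Phi,\Phi'$ with respect to a faithful trace on it. The twisted closures are $\Phi(axa)$ and $\Phi'(a^{-1}xa^{-1})$. They agree iff $a^2ha^2=h'$, which is solved by
$$a^2=h^{-1/2}\big(h^{1/2}h'h^{1/2}\big)^{1/2}h^{-1/2}.$$

Replace $V$ by this $V^a$. Now $\Phi=\Phi'$ on $V_1^+$, so the two loop values agree. Half turns give $\Phi=\Phi'$ on $V_1^-$. Moving the closing strings from right to left one at a time then gives $\Phi=\Phi'$ on every $V_k^\pm$.

By (5), both $j_\pm$ are isometries for the inner product $\langle x,y\rangle=\Phi(y^*x)$. For $x=x^*$,
$$\langle j_+x,j_-x\rangle=\Phi\big((j_+x)^2\big)=\Phi\big(j_+(x^2)\big)=\|x\|^2.$$
Hence $\|j_+x-j_-x\|^2=0$. By linearity $j_+=j_-$, so the full turn $j_+^2$ is the identity.

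Any isotopy between tangles with upright boxes can be made rigid by counter-rotating each box inside a collar. This leaves only full turns in the collars, and these act trivially. So $V$ is an ordinary planar algebra. Moving a string through infinity replaces $\Phi(y)$ by $\Phi'(y)$ for a 1-box $y$, so $V$ is spherical. ∎

### 3.6 Proof of (b)

Let $V$ have loop value $\delta$. By Lemma 7, Popa's theorem and Lemma 5, we have $V^a\cong\mathcal P(E)$ for a II$_1$ subfactor $N\subset M$, of index $\delta_0^2$ say. Hence $V\cong\mathcal P(E)^c$, where $c\in N'\cap M$ is the image of $a^{-1}$.

The structure $\mathcal P(E)^c$ is the construction of §3.3 on the same algebras $A_k=M_k$, with twisted cups and caps. For these,
$$\varepsilon_0(x)=\frac{\delta_0}{\delta}E(cxc)=:F(x),\qquad f_1=\frac{\delta_0}{\delta}\,ce_1c.$$
The map $F$ is unital because the loops equal $\delta$, so it is a faithful normal expectation. Put $\tilde b=(\delta/\delta_0)^{1/2}bc^{-1}$. Then $\sum\tilde bf_1\tilde b^*=1$. Since $c$ commutes with $N$,
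$$\sum\tilde bF(\tilde b^*x)=\sum bE(b^*xc)c^{-1}=x,$$
so the $\tilde b$ form a basis for $F$. The twisted left closure is
$$x\mapsto\delta_0^{-1}\sum bc^{-1}xc^{-1}b^*=\delta^{-1}\sum\tilde bx\tilde b^*.\tag{6}$$
Taking $x=1$ gives $\mathrm{Ind}\,F=\delta^2$.

Lemma 6 now identifies the Jones tower of $F$ with $(A_k,\varepsilon_k,f_k)$. The identification preserves $*$, because it fixes $M$ and the $f_k$ are self-adjoint by reflection symmetry. Thus $\mathcal P(E)^c$ satisfies (P1)–(P3) for $F$, and it satisfies (P4) by (6) and (4). Lemma 5 gives $V\cong\mathcal P(F)$. ∎

## References

[B] M. Burns, *Subfactors, planar algebras and rotations*, thesis, Berkeley, 2003; Proc. Centre Math. Appl. 46 (2017), 25–114. Section numbers refer to arXiv:1111.1362.

[C] A. Connes, *On the spatial theory of von Neumann algebras*, J. Funct. Anal. 35 (1980).

[DGG] P. Das, S. K. Ghosh, V. P. Gupta, *Perturbations of planar algebras*, arXiv:1009.0186.

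[EN] M. Enock, R. Nest, *Irreducible inclusions of factors, multiplicative unitaries, and Kac algebras*, J. Funct. Anal. 137 (1996).

[G] L. Giorgetti, *A planar algebraic description of conditional expectations*, arXiv:2111.04488.

[J] V. F. R. Jones, *Planar algebras, I*, arXiv:math/9909027.

[JP] V. F. R. Jones, D. Penneys, *The embedding theorem for finite depth subfactor planar algebras*, arXiv:1007.3173.

[K] H. Kosaki, *Extension of Jones' theory on index to arbitrary factors*, J. Funct. Anal. 66 (1986).

[KS] L. Kadison, K. Szlachányi, *Dual bialgebroids for depth two ring extensions*, arXiv:math/0108067.

[LR] R. Longo, J. E. Roberts, *A theory of dimension*, K-Theory 11 (1997).

[Pe] D. Penneys, *A planar calculus for infinite index subfactors*, Comm. Math. Phys. 319 (2013); arXiv:1110.3504.

[Po1] S. Popa, *An axiomatization of the lattice of higher relative commutants of a subfactor*, Invent. Math. 120 (1995).

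[Po2] S. Popa, *Universal construction of subfactors*, J. Reine Angew. Math. 543 (2002).

[S] J.-L. Sauvageot, *Sur le produit tensoriel relatif d'espaces de Hilbert*, J. Operator Theory 9 (1983).

[W] Y. Watatani, *Index for C\*-subalgebras*, Mem. Amer. Math. Soc. 83 (1990), no. 424.
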